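\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\H{\mathcal H}
\def\vol{\mathrm{vol}}
\def\div{\mathrm{div}\,}

\newtheorem*{thma}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title[Flatness of Lagrangian translating solutions]{Flatness of translating solutions to Lagrangian mean curvature flow via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Neves and Tian that a translating solution to Lagrangian mean curvature flow in $\C^2$ is a plane if its mean curvature is square integrable, or if it is static and almost-calibrated. The proof uses only Stokes' theorem and the first variation of area. For properly immersed surfaces, it shows that their bounds on the topology, the second fundamental form, and the Lagrangian angle can be dropped.
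\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A Lagrangian surface in $\C^2$ moving by mean curvature can become singular in finite time even when its Lagrangian angle $\theta$ is nearly constant \cite{neves}. Rescaling at points of large curvature produces eternal solutions, and the simplest of these slide in a fixed direction. It is therefore useful to have criteria which force such a solution to be flat.

\begin{defi}
A Lagrangian surface $L\subset\C^2$ is a {\em translating solution} if $L_t:=L+te_1$ moves by mean curvature for some vector $e_1\neq0$. After a dilation and a unitary transformation, we take $e_1=(1,0,0,0)$.
\end{defi}

\begin{example}\label{grim}
The {\em grim reaper}
$$\{(-\log\cos y_1,y_1,x_2,0)\,|\,|y_1|<\pi/2,\ x_2\in\R\}$$
is a translating solution on which $\theta$ has oscillation $\pi$. Joyce, Lee, and Tsui \cite{JLT} constructed non-planar examples with arbitrarily small oscillation.
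\end{example}

Given positive numbers $\lambda_i\to0$, the {\em blow-downs} of $L$ are the flows
$$L^i_s:=\lambda_iL_{s/\lambda_i^2},\qquad s\in\R.$$

\begin{defi}\label{static}
A translating solution is {\em static} if there are a sequence of blow-downs and a finite union of planes with multiplicities such that, for every $s\in\R$, the area measure of $L^i_s$ converges to the area measure $\mu_\infty$ of that union.
\end{defi}

The definition in \cite{NT} also asks for convergence of the Lagrangian angles, so it implies this one.

Neves and Tian \cite[Theorem A]{NT} considered complete connected translating solutions such that
\begin{equation*}
(H)\qquad
\left\{\begin{aligned}
&b_1(L)<\infty,\qquad \sup_L|\theta|\leq C_1,\qquad \sup_L|A|^2\leq C_1,\\
&\H^2(L\cap B_R(0))\leq C_1R^2\quad\mbox{for all }R>0.
\end{aligned}\right.
\end{equation*}
They proved that $L$ is a plane if $\int_L|H|^2d\mu<\infty$, or if $L$ is static and almost-calibrated ($\inf_L\cos\theta>0$). Their argument combines a compactness theorem for blow-downs, a decomposition of the ends into multivalued graphs, barrier estimates, and a flux computation. Our purpose is to prove the following stronger statement without these tools.

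\begin{thma}
Let $L$ be a connected, properly immersed translating solution to Lagrangian mean curvature flow in $\C^2$. Assume that either
\begin{itemize}
\item[(a)] $L$ is static, or
\item[(b)] $\int_L|H|^2d\mu<\infty$ and, for some $C_1$, $\H^2(L\cap B_R(0))\leq C_1R^2$ for all $R>0$.
\end{itemize}
Then $L$ is a plane.
\end{thma}

This contains the theorem of Neves and Tian, because a complete surface satisfying (H) is properly immersed. Indeed, the bound on $|A|$ gives a uniform lower bound for the area of intrinsic unit balls. If the immersion were not proper, infinitely many disjoint such balls would lie in a bounded subset of $\C^2$, contrary to the area bound.

In \cite{NT} the grim reaper is given as the reason for the almost-calibrated condition. It does not contradict (a): its blow-downs converge to a double plane for $s<0$ and leave every compact set for $s>0$, so it is not static. The almost-calibrated condition matters when one wants to deduce staticity from the behavior for $s>0$, as in \cite[Theorem 3.1]{NT}.

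Several related results have appeared since. Translating solutions with finite total curvature are planes, by work of Han, Li, Sun, and Zhou \cite{HLSZ} for surfaces in $\R^4$ and of Y.~Han \cite{han} in general. There the hypothesis is on the full second fundamental form, and the proof in \cite{han} again goes through graphical ends. Li, Luo, and Sun \cite{LLS} proved rigidity under integral conditions with the weight $e^{x_1}$. Lotay, Schulze, and Sz\'ekelyhidi \cite{LSS} and Yuan \cite{yuan} studied solutions whose blow-down is a pair of planes meeting along a line.

The paper has four more sections. In Section \ref{basic} we show that the function $w=\mathrm{Im}(e^{-i\theta}z_2)$ satisfies
$$d\theta\wedge dw=|H|^2\vol_L.$$
In particular, $w$ is strictly monotone along regular level curves of $\theta$, and so no such curve is closed. The idea of studying these level curves, and of controlling them through $\int|H|\,d\mu$ and H\"older's inequality, comes from \cite[Section 5]{NT}. There one shows that almost all level sets are bounded, and the analysis of the ends is needed to finish. The identity above replaces that analysis.

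In Section \ref{blow} we check that $H$ tends to zero in $L^2$ along static blow-downs. In Section \ref{ineq} we prove an integral inequality on parabolic boxes, which holds on every properly immersed translating solution. Theorem A is proved in Section \ref{final}. Case (b) takes a few lines and depends only on Section \ref{basic}.

\subsection{Open questions}
We do not know whether the area bound in (b) can be removed. One may also ask for a version of Theorem \ref{box} in $\C^n$, where the conclusion to expect from it is minimality rather than flatness.

\section{Definitions and basic identities}\label{basic}

We use coordinates $z_j=x_j+iy_j$ on $\C^2$ and write $J$ for the complex structure. Surfaces are smooth, oriented, and without boundary, and area is counted with multiplicity. The {\em Lagrangian angle} of $L$ is defined by
$$(dz_1\wedge dz_2)|_L=e^{i\theta}\vol_L,$$
and it satisfies $H=J\nabla\theta$ (see \cite{HL}). Only $e^{i\theta}$ and $d\theta$ will be used. The Hodge star of $L$ is denoted by $\ast$, so that $\alpha\wedge\ast\alpha=|\alpha|^2\vol_L$ for real one-forms $\alpha$.

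We fix a smooth even function $\chi\colon\R\to[0,1]$ which is nonincreasing on $[0,\infty)$, equals $1$ on $[0,1/4]$, and vanishes on $[1/2,\infty)$. The letter $C$ stands for constants depending only on $\chi$.

From now on $L$ is a connected, properly immersed translating solution, so $H=e_1^{\bot}$. Define real functions $v$ and $w$ on $L$ by
$$v+iw:=e^{-i\theta}z_2.$$

\begin{prop}\label{identities}
The function $\theta$ and the pair $v,w$ have these properties.
\begin{itemize}
\item[(i)] $d\theta=-dy_1$ and $|d\theta|=|H|$.
\item[(ii)] $dv=\ast dx_1+w\,d\theta$ and $dw=\ast d\theta-v\,d\theta$.
\item[(iii)] $d\theta\wedge dw=|H|^2\vol_L$ and $d(\ast d\theta)=dv\wedge d\theta$.
\end{itemize}
Moreover, if $H\equiv0$, then $L$ is a plane.
\end{prop}

\begin{proof}
As in \cite[Proposition 2.1]{NT}, we have $\nabla\theta=-J(e_1^{\bot})=-(Je_1)^{\top}$, which gives (i).

Let $E_1,E_2$ be an oriented orthonormal basis of a tangent plane. Since $L$ is Lagrangian, the matrix $U_{jk}=dz_j(E_k)$ is unitary, with determinant $e^{i\theta}$. Comparing the cofactor formula for $U^{-1}$ with $U^{-1}=\overline U^{\,T}$, we find
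$$U_{21}=-e^{i\theta}\,\overline{U_{12}}\quad\mbox{and}\quad U_{22}=e^{i\theta}\,\overline{U_{11}}.$$
In other words, $dz_2=e^{i\theta}\ast d\bar z_1$. (For constant $\theta$ this is the classical description of special Lagrangian surfaces as complex curves.) By (i), $d\bar z_1=dx_1+i\,d\theta$, and hence
$$d(v+iw)=\ast dx_1+i\ast d\theta-i(v+iw)\,d\theta.$$
The real and imaginary parts are (ii). To get (iii), wedge the formula for $dw$ with $d\theta$, and also apply $d$ to it.

If $H\equiv0$, then $\theta$, $y_1$, and $w$ are constant by (i) and (ii). Thus $L$ lies in an affine plane and, being properly immersed, is all of it.
\end{proof}

\section{Static blow-downs}\label{blow}

Statements like the next one are usually derived from Huisken's monotonicity formula, as in \cite[Lemma 5.4]{neves}. For surfaces it is enough to use Brakke's local area bound (see \cite{brakke, ecker}) and the standard logarithmic cutoff.

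\begin{lemm}\label{small}
If $L$ is static and $L^i_s$ are the blow-downs of Definition \ref{static}, then
$$\lim_{i\to\infty}\int_{-2}^2\int_{L^i_s\cap B_2(0)}\left(|H|^2+|H|\right)d\mu\,ds=0.$$
\end{lemm}

\begin{proof}
For a $C^2$ function $u(x,s)$ with compact support in space, the first variation formula gives
\begin{align*}
\frac{d}{ds}\int_{L^i_s}u\,d\mu&=\int_{L^i_s}\left(\partial_su+\langle Du,H\rangle-u|H|^2\right)d\mu\\
&=\int_{L^i_s}\left(\partial_su-\div Du-u|H|^2\right)d\mu,
\end{align*}
where $D$ is the ambient gradient and $\div$ is the tangential divergence.

Take first $u=f^3$ with $f=(R^2+9-|x|^2-4s)_+$. Then
$$\partial_su-\div Du=-24f|x^{\top}|^2\leq0,$$
so $\int_{L^i_s}u\,d\mu$ is nonincreasing in $s$. Its values at $s=-2$ converge as $i\to\infty$, and $u\geq1$ on $B_R(0)\times[-2,2]$. Hence
\begin{equation}\label{area}
\sup_i\,\sup_{|s|\leq2}\H^2(L^i_s\cap B_R(0))<\infty\quad\mbox{for every }R>0.
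\end{equation}

Take next $u=\phi^2$, where $\phi=\chi\left(N^{-1}\log(1+|x|^2)\right)$ and $N$ is so large that $\phi=1$ on $B_2(0)$. We obtain
$$\frac{d}{ds}\int_{L^i_s}\phi^2d\mu\leq\int_{L^i_s}\left(2|D\phi|^2-\frac12\phi^2|H|^2\right)d\mu.$$
Integrate over $[-2,2]$ and let $i\to\infty$. The two endpoint terms have the same limit, and \eqref{area} allows us to use dominated convergence in $s$. Therefore
$$\limsup_{i\to\infty}\int_{-2}^2\int_{L^i_s\cap B_2(0)}|H|^2d\mu\,ds\leq16\int|D\phi|^2d\mu_\infty.$$
On each plane $P$ we have
$$\int_P|D\phi|^2d\mu\leq\frac{C}{N^2}\int_{P\cap\{1+|x|^2\leq e^N\}}\frac{d\mu}{1+|x|^2}\leq\frac{\pi C}{N}.$$
Letting $N\to\infty$ proves the claim for $|H|^2$. The claim for $|H|$ follows from \eqref{area} and H\"older's inequality.
\end{proof}

\section{An inequality on parabolic boxes}\label{ineq}

A ball of radius $r$ moving with velocity $e_1$ for a time $r^2$ sweeps out a region comparable to
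$$Q_r:=\{|x_1|\leq r^2,\ |y_1|\leq r,\ |z_2|\leq r\}.$$
This is where Lemma \ref{small} gives information about $L$.

\begin{thm}\label{box}
For every $r\geq1$,
$$\int_{L\cap Q_{r/4}}\frac{|H|^2}{1+w^2}\,d\mu\leq C\int_{L\cap Q_r}\left(\frac{|H|^2}{r}+\frac{|H|}{r^2}\right)d\mu.$$
\end{thm}

The integrand on the left comes from differentiating $\arctan(w)\,d\theta$. Cutting this form off in the variable $v$ would cost an error $|H|/r$, which is too large. We cancel that error by adding a multiple of $\ast d\theta$, and the extra term this creates has a favorable sign.

\begin{proof}
Set
$$\xi(v)=\chi(v/r),\qquad h(w)=\chi(w/r)\arctan w,\qquad\eta=\chi(x_1/r^2)\,\chi(y_1/r),$$
and
$$\gamma:=\xi(v)\,d\theta-\xi'(v)\ast d\theta.$$
Proposition \ref{identities} (ii) and (iii) give
$$\gamma\wedge dw=(\xi-v\xi')|H|^2\vol_L\quad\mbox{and}\quad d\gamma=-\xi''\,dv\wedge\ast d\theta.$$
Since $v^2+w^2=|z_2|^2$, the form $\eta h\gamma$ is supported in the compact set $L\cap Q_r$. By Stokes' theorem,
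\begin{equation}\label{stokes}
\int_L\eta\,h'\,(\xi-v\xi')|H|^2d\mu=\int_Lh\,\left(d\eta\wedge\gamma+\eta\,d\gamma\right),
\end{equation}
and both integrands vanish outside $Q_r$.

On the left we use
$$\xi\leq\xi-v\xi'\leq C\quad\mbox{and}\quad h'\geq\frac{\chi(w/r)}{1+w^2}-\frac Cr,$$
where the first inequality holds because $v\xi'\leq0$. All the cutoffs equal $1$ on $Q_{r/4}$, so the left side of \eqref{stokes} is at least
$$\int_{L\cap Q_{r/4}}\frac{|H|^2}{1+w^2}\,d\mu-\frac Cr\int_{L\cap Q_r}|H|^2d\mu.$$

On the right we have $|h|\leq\pi/2$ and $|\gamma|\leq C|H|$. Proposition \ref{identities} gives $|dy_1|=|H|$, and also $|dv|\leq1+r|H|$ on $L\cap Q_r$. Hence
$$|d\eta|+|\xi''\,dv|\leq C\left(\frac1{r^2}+\frac{|H|}{r}\right)\quad\mbox{on }L\cap Q_r.$$
The integrand on the right of \eqref{stokes} is thus bounded by $C(|H|/r^2+|H|^2/r)$, and the theorem follows.
\end{proof}

\begin{rmk}
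Suppose that $L$ is not a plane and has bounded area ratios in all balls. Then $\H^2(L\cap Q_r)=O(r^3)$, so Theorem \ref{box} and H\"older's inequality give
$$\liminf_{r\to\infty}\frac1r\int_{L\cap Q_r}|H|^2d\mu>0.$$
The rate is sharp, since for the grim reaper the integral is at most $4r$.
\end{rmk}

\section{Proof of Theorem A}\label{final}

By Proposition \ref{identities}, it is enough to show in each case that $H\equiv0$.

\begin{proof}[Proof in case {\rm(a)}]
We pass from balls to boxes by averaging in time, a device also used in \cite[Proposition 2.4]{han}. Let $r=1/\lambda_i$, with $i$ so large that $r\geq1$. Since $L^i_s=r^{-1}(L+sr^2e_1)$, scaling gives
$$\int_{L^i_s\cap B_2(0)}\left(|H|^2+|H|\right)d\mu=\int_{L\cap B_{2r}(-sr^2e_1)}\left(|H|^2+\frac{|H|}{r}\right)d\mu.$$
A point of $Q_r$ belongs to $B_{2r}(-sr^2e_1)$ whenever $|x_1+sr^2|\leq r$, and these values of $s$ form a subinterval of $[-2,2]$ of length $2/r$. By Fubini's theorem,
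$$2\int_{L\cap Q_r}\left(\frac{|H|^2}{r}+\frac{|H|}{r^2}\right)d\mu\leq\int_{-2}^2\int_{L^i_s\cap B_2(0)}\left(|H|^2+|H|\right)d\mu\,ds.$$
The right side tends to zero by Lemma \ref{small}. The boxes $Q_{r/4}$ exhaust $\C^2$ as $i\to\infty$, so Theorem \ref{box} implies $H\equiv0$.
\end{proof}

\begin{proof}[Proof in case {\rm(b)}]
Let $\phi=\chi(|x|/R)$ and apply Stokes' theorem to the form $\phi\arctan(w)\,d\theta$. Using Proposition \ref{identities} (iii), H\"older's inequality, and the area bound, we get
\begin{align*}
\int_L\frac{\phi\,|H|^2}{1+w^2}\,d\mu=\int_L\arctan(w)\,d\phi\wedge d\theta
&\leq\frac CR\int_{L\cap(B_R(0)\setminus B_{R/4}(0))}|H|\,d\mu\\
&\leq C\left(C_1\int_{L\setminus B_{R/4}(0)}|H|^2d\mu\right)^{1/2}.
\end{align*}
The last expression tends to zero as $R\to\infty$, and therefore $H\equiv0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{brakke} K. Brakke, The motion of a surface by its mean curvature. {\bf Mathematical Notes 20}, Princeton University Press, 1978.

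\bibitem{ecker} K. Ecker, Regularity theory for mean curvature flow. Birkh\"auser, 2004.

\bibitem{HLSZ} X. Han, J. Li, J. Sun, and J. Zhou, A Bernstein type theorem for a two dimensional translating soliton in $\R^4$ with finite total curvature. Preprint, arXiv:2608.30570.

\bibitem{han} Y. Han, Rigidity of translating solitons with finite total curvature. Preprint, arXiv:2612.00776.

\bibitem{HL} R. Harvey and H. B. Lawson, Calibrated geometries. {\bf Acta Math. 148} (1982), 47--157.

\bibitem{JLT} D. Joyce, Y.-I. Lee, and M.-P. Tsui, Self-similar solutions and translating solitons for Lagrangian mean curvature flow. {\bf J. Differential Geom. 84} (2010), 127--161.

\bibitem{LLS} X. Li, Y. Luo, and J. Sun, Type II singularities of Lagrangian mean curvature flow with zero Maslov class. arXiv:2412.15880.

\bibitem{LSS} J. D. Lotay, F. Schulze, and G. Sz\'ekelyhidi, Ancient solutions and translators of Lagrangian mean curvature flow. {\bf Publ. Math. IH\'ES} (2024); arXiv:2204.13836.

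\bibitem{neves} A. Neves, Singularities of Lagrangian mean curvature flow: zero-Maslov class case. {\bf Invent. Math. 168} (2007), 449--484.

\bibitem{NT} A. Neves and G. Tian, Translating solutions to Lagrangian mean curvature flow. {\bf Trans. Amer. Math. Soc. 365} (2013), 5655--5680. Statements and numbering are quoted from the 2007 preprint, arXiv:0711.4341.

\bibitem{yuan} H. Yuan, Classification of Lagrangian translators with a two-plane blow-down. Preprint, arXiv:2612.14309.

\end{thebibliography}

\end{document}
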